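\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[cm]{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\textup{d}}
\newcommand{\fl}{(-\Delta)^s}
\newcommand{\veps}{\varepsilon}

\title{\bf Limits, sharp rates and profiles in the obstacle problem\\ for fractional heat equations with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the large-time behaviour of the obstacle problem for $\partial_t^\alpha u+\fl u=0$ in $\R^d$, with $\alpha\in(0,1)$ and $s\in(0,1]$. The bounded stationary solutions form a one-parameter family. We identify the selected one for every obstacle if the initial datum has a mean value, and we describe the asymptotic behaviour for every initial datum if the obstacle has a limit at infinity. We then answer a question of del Teso, Quir\'os and Rossi on rates of convergence. For localized data we find the leading term of the error, with its constant and its profile, in all dimensions. It is of order $t^{-\alpha}$ for $d>4s$, $t^{-\alpha}\log t$ for $d=4s$, and $t^{-\alpha|d-2s|/(2s)}$ for $d<4s$, $d\ne2s$. For $d=2s$ it is of order $1/\log t$ if the contact set is not polar, and $\log\log t/\log t$ if the obstacle has a single nondegenerate maximum. For solutions starting from an arbitrary obstacle, the error is comparable to that of an elliptic problem, and we give a necessary and sufficient condition for it to be $O(t^{-\alpha})$.
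\end{abstract}

\begingroup\footnotesize\tableofcontents\endgroup

\section{Introduction}

One expects the solution of a parabolic obstacle problem to settle on a solution of the associated elliptic problem. In the whole space there are many of these, and there is no spectral gap. So one has to ask which of them is selected, and how fast it is approached. We address both questions for a diffusion with memory in time and, possibly, jumps in space.

\medskip
\noindent\textsc{The model. } Let $\alpha\in(0,1)$ and $s\in(0,1]$. Throughout, $u_0\ge\varphi$ are bounded and uniformly continuous functions on $\R^d$, and $u$ is the bounded viscosity solution, in the sense of \cite[Section~2]{DQR}, of
\begin{equation}\label{eq:main}
\min\{\partial_t^\alpha u+\fl u,\ u-\varphi\}=0\quad\text{in }\R^d\times(0,\infty),\qquad u(\cdot,0)=u_0.
\end{equation}
Here $\fl$ has symbol $|\xi|^{2s}$, and $\partial_t^\alpha$ is the Caputo derivative,
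\[
\partial_t^\alpha\phi(t)=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty\frac{\phi(t)-\phi((t-r)_+)}{r^{1+\alpha}}\dd r .
\]
A \emph{stationary solution} is a bounded continuous viscosity solution of
\begin{equation}\label{eq:stat}
\min\{\fl v,\ v-\varphi\}=0\quad\text{in }\R^d.
\end{equation}
We denote the minimal one by $\underline v$ and put $c_\varphi=\inf\underline v$. For $c\in\R$, $V^c$ is the minimal solution of \eqref{eq:stat} with $\varphi$ replaced by $\varphi\vee c$. Thus $V^c=\underline v$ if $c\le c_\varphi$.

\medskip
\noindent\textsc{Motivation. } Del Teso, Quir\'os and Rossi \cite{DQR} proved that \eqref{eq:main} is well posed and that its large-time limit points are stationary solutions. They identified the limit in two cases \cite[Theorem~1.3]{DQR}: it is $\underline v$ if $u_0=\varphi$, and it is $V^{c_*}$ if $u_0\to c_*$ at infinity. Their theorem contains no rate, and finding one is the first of their open problems \cite[Section~7.2]{DQR}. Their simulations, for a truncated problem with $d=1$ and $s=1/16$, point to the order $t^{-\alpha}$. We shall see that, for data like theirs, this is the correct order precisely when $d>4s$.

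\medskip
\noindent\textsc{Notation. } We set
\[
\gamma=\frac d{2s},\qquad\beta=\alpha|1-\gamma|,\qquad\kappa(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)} .
\]
Under $\PP_x$, $X$ is the L\'evy process with generator $-\fl$ started at $x$. Its density is $p_r$, its semigroup is $P_r$, and $G=\int_0^\infty P_r\dd r$. Recall that $p_r(0)=p_1(0)r^{-\gamma}$, with $p_1(0)=(4\pi)^{-d/2}\Gamma(1+\gamma)/\Gamma(1+d/2)$. For a closed set $A$ we put $T_A=\inf\{r\ge0:X_r\in A\}$, and we call $A$ \emph{polar} if $T_A=\infty$ a.s.\ from every $x\notin A$. Stopping times may be infinite.

The fundamental solution of $\partial_t^\alpha+\fl$ is $Z$. We write $F=Z(\cdot,1)$ and $m(t)=(Z(\cdot,t)*u_0)(0)$. Balls are closed, $\rightharpoonup$ is weak-$*$ convergence in $L^\infty(\R^d)$, $a\sim b$ means $a/b\to1$, and $a\asymp b$ means that $a/b$ stays between two positive constants.

\medskip
\noindent\textsc{Background and related work. } Without an obstacle, decay rates were found by Kemppainen, Siljander, Vergara and Zacher \cite{KSVZ}, who observed that they saturate at $t^{-\alpha}$ above a critical dimension. Cort\'azar, Quir\'os and Wolanski \cite{CQW1,CQW2} showed that, for $d>2s$, the profile on compact sets is the Riesz potential of the datum. Kametaka \cite{Kam} has recently obtained a profile of the same kind for time-fractional nonlinear diffusion in bounded domains. For bounded solutions of the heat equation, convergence is equivalent to convergence of the ball averages of the datum, by a theorem of Repnikov and Eidelman \cite{RE}. Time-fractional versions are discussed in \cite{Koc,Psk}.

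With an obstacle, Li and Salgado \cite{LS} obtained the rate $t^{-\alpha}$ for uniformly convex energies, a setting that covers bounded domains. For $\alpha=1$, Klimsiak and Rozkosz \cite{KR} bounded from above the distance between the values of stopping problems with finite and infinite horizon. We know of no earlier rate for \eqref{eq:main}.

Several of our tools are borrowed. The solution of the linear equation by an inverse subordinator comes from Baeumer and Meerschaert \cite{BM}, and its combination with optimal stopping follows the general theory in \cite{PS}. Replacing the horizon by an exponential time is Carr's randomization \cite{Carr}. Theorem~\ref{thm:law}(c) is a nonlinear analogue of the resolvent bounds for relaxation functions used in \cite{VZ}. The profile in Theorem~\ref{thm:law}(b) is a one-sided derivative of the solution of a variational inequality, in the spirit of Mignot \cite{Mig}. The hitting asymptotics in the Appendix are variants of results of Port \cite{Port1,Port2}.

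\medskip
\noindent\textsc{Statements of the main results and strategy of the proofs. } The first theorem concerns the limit. All convergences of $u(\cdot,t)$ in it are locally uniform.

\begin{theorem}[Identification of the limit]\label{thm:limit}\
\begin{enumerate}[\rm(a)]
\item The stationary solutions are exactly the functions $V^c$ with $c\ge c_\varphi$, and $\inf V^c=c$ for such $c$. Every sequence $t_k\to\infty$ has a subsequence along which $u(\cdot,t_k)\to V^c$ for some $c\ge c_\varphi$ and $u_0(t_k^{\alpha/(2s)}\,\cdot)\rightharpoonup U_0$. Along any such subsequence,
\begin{equation}\label{eq:bounds}
c_\varphi\vee\int FU_0\ \le\ c\ \le\ \int F\,(c_\varphi\vee U_0).
\end{equation}
\item If $u_0(R\,\cdot)\rightharpoonup\bar u\in\R$ as $R\to\infty$, then $u(\cdot,t)\to V^{\bar u}$, for every obstacle.
\item If $\varphi$ has a limit at infinity, then $u(\cdot,t)-V^{c(t)}\to0$ for every initial datum. Here $c(t)=m(t)$ if $d\ge2s$. If $d<2s$, then
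\begin{equation}\label{eq:reflect}
c(t)=m(t)+\sup_\sigma\E\big[\sup\varphi-m(t-\widetilde D_\sigma);\ \widetilde D_\sigma<t\big],
\end{equation}
where $\widetilde D$ is a $\beta$-stable subordinator and $\sigma$ runs over its stopping times.
\item If $d>2s$ and $\varphi$ has a limit at infinity, then $u(\cdot,t)$ converges if and only if $|B_R|^{-1}\int_{B_R}u_0$ has a limit $c$ as $R\to\infty$. In that case $u(\cdot,t)\to V^c$.
\end{enumerate}
\end{theorem}

Part (b) covers data with a limit at infinity, as well as periodic and almost periodic data. The case $u_0=\varphi$ is contained in \eqref{eq:bounds}, because $\underline v(R\,\cdot)\rightharpoonup c_\varphi$ by Lemma~\ref{lem:stat} below.

We turn to rates. Given a stationary solution $v$, we write
\begin{equation}\label{eq:fg}
f=v-u_0,\qquad g=v-\varphi,\qquad K=\{g=0\},\qquad T=T_K,
\end{equation}
and we adopt the convention $\varphi(X_\infty)=\inf v$. For $\lambda>0$, $\veps\ge0$ and $h$ bounded and continuous, let
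\[
J_\lambda h(x)=\sup_\tau\E_x\Big[\int_0^\tau\lambda e^{-\lambda r}h(X_r)\dd r+e^{-\lambda\tau}\varphi(X_\tau)\Big],\qquad
v_\veps(x)=\sup_\tau\E_x\Big[\varphi(X_\tau)-\veps\int_0^\tau f(X_r)\dd r\Big],
\]
the latter when $G|f|(x)<\infty$. These are the stopping formulations of the elliptic obstacle problems for the operators $z\mapsto\fl z+\lambda(z-h)$ and $z\mapsto\fl z+\veps f$. The next theorem assumes nothing about the smoothness of the data or of $K$, and parts (a) and (c) assume nothing at infinity.

\begin{theorem}[Rates for general data]\label{thm:law}
Let $v$ be a stationary solution and $x\in\R^d$.
\begin{enumerate}[\rm(a)]
\item If $u_0\le v$, then
\[
\lim_{t\to\infty}\frac{v(x)-u(x,t)}{\kappa(t)}=W(x):=\E_x\int_0^Tf(X_r)\dd r\in[0,\infty].
\]
\item If $G|f|(x)<\infty$, with $f$ of any sign, then the same limit exists and equals $W(x):=\lim_{\veps\downarrow0}(v(x)-v_\veps(x))/\veps$.
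\item If $u_0=\varphi$, then for all $t>0$, and with $C_\alpha$ depending only on $\alpha$,
\[
\underline v-J_{\kappa(t)}\varphi\ \le\ \underline v-u(\cdot,t)\ \le\ C_\alpha\big(\underline v-J_{\kappa(t)}\varphi\big)\quad\text{in }\R^d .
\]
\end{enumerate}
\end{theorem}

In particular, if $u_0=\varphi$, the error at a point $x\notin K$ is never $o(t^{-\alpha})$. It is $O(t^{-\alpha})$ if and only if the Green potential of $\underline v-\varphi$ in $\R^d\setminus K$ is finite at $x$.

Our main result gives the leading term for localized data in every dimension. For $d\le2s$ and $A$ compact, we define
\begin{equation}\label{eq:H}
H_A(x)=\lim_{\lambda\downarrow0}\frac{1-\E_xe^{-\lambda T_A}}{\omega(\lambda)},\qquad
\omega(\lambda)=\begin{cases}\lambda^{1-\gamma},&d<2s,\\ 1/\log(1/\lambda),&d=2s.\end{cases}
\end{equation}
This is a multiple of the Green function of $\R^d\setminus A$ with pole at infinity. If $A$ is not polar, $H_A$ is finite and tends to $\infty$ at infinity. If $A$ is polar, $H_A=\infty$ off $A$; see Lemma~\ref{lem:A2}.

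\begin{theorem}[Sharp rates and profiles]\label{thm:rates}
Assume that $u_0\to c_*$ at infinity and that $c_*<M:=\sup\varphi$. If $d>2s$, assume also that $u_0(x)-c_*=o(|x|^{2s-d})$. Let $v=V^{c_*}$. Then $K$ is compact, and $\mu=\fl v$ has finite mass $|\mu|$. Put
\[
\ell(t)=\begin{cases}
|\mu|\,p_1(0)\,\alpha\,\kappa(t)\log t,&d=4s,\\[2pt]
|\mu|\,p_1(0)\,|\Gamma(1-\gamma)|\,t^{-\beta}/\Gamma(1-\beta),&2s<d<4s,\\[2pt]
1/(\alpha\log t),&d=2s,\\[2pt]
t^{-\beta}/\Gamma(1-\beta),&d<2s.
\end{cases}
\]
The following hold for every $x\in\R^d$, as $t\to\infty$.
\begin{enumerate}[\rm(a)]
\item If $d>4s$, then $(v(x)-u(x,t))/\kappa(t)\to W(x)$, where $W$ is bounded and is positive for large $|x|$. Moreover $\|v-u(\cdot,t)\|_{L^\infty}\asymp t^{-\alpha}$.
\item If $2s<d\le4s$, then $(v(x)-u(x,t))/\ell(t)\to\PP_x(T=\infty)$. Moreover $\|v-u(\cdot,t)\|_{L^\infty}\sim\ell(t)$.
\item If $d\le2s$, then $v\equiv M$ and $(M-u(x,t))/\ell(t)\to(M-c_*)H_K(x)$. The limit is finite unless $K$ is polar, which can happen only for $d=2s$.
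\item If $d=2s$, $K$ is polar and $x\notin K$, then $M-u(x,t)\sim M-J_{t^{-\alpha}}c_*(x)$. If moreover $K=\{x_0\}$ and $M-\varphi(y)\asymp|y-x_0|^p$ near $x_0$, for some $p>0$, then
\[
M-u(x,t)\sim\frac{d\,(M-c_*)}{p\,\alpha}\,\frac{\log\log t}{\log t}.
\]
\end{enumerate}
\end{theorem}

The condition $c_*<M$ singles out the case in which the obstacle affects the limit. No rate of decay of $u_0-c_*$ is needed when $d\le2s$. When $d>2s$, the $o$ in the hypothesis cannot be replaced by $O$, as the datum $u_0=V^{c_*}$ shows.

All proofs start by writing $u$ as the value of a stopping problem whose horizon is the time at which an $\alpha$-stable subordinator jumps over $t$. This horizon cannot be anticipated: it has an intensity, which is at least $\kappa(t)$. As a result, $u$ depends continuously on $u_0$ in the weak-$*$ topology, which gives Theorem~\ref{thm:limit}. The main work in Theorem~\ref{thm:rates} is to show that no strategy beats, to leading order, that of stopping near $K$.

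\medskip
\noindent\textsc{Organization of the paper. } Section~\ref{sec:rep} contains the representation of $u$ and the description of the stationary solutions. The three theorems are proved in Sections~\ref{sec:limit}, \ref{sec:law} and~\ref{sec:rates}. Section~\ref{sec:open} gives two examples and lists what is left open. Estimates that involve no obstacle are collected in the Appendix.

\section{Viscosity solutions as value functions}\label{sec:rep}

We use the following results of \cite{DQR}.
\begin{enumerate}[\rm(F1)]
\item Problem \eqref{eq:main} has exactly one bounded continuous viscosity solution (Theorems~1.1 and~1.2).
\item Every sequence $t_k\to\infty$ has a subsequence along which $u(\cdot,t_k)$ converges locally uniformly to a stationary solution (Theorem~5.14(a) and its proof).
\item The minimal solution of \eqref{eq:stat} lies below every bounded continuous supersolution (Lemma~5.5). If $d>2s$ and $c\ge\limsup_{|x|\to\infty}\varphi$, then $V^c\to c$ at infinity (Lemma~5.7). If $d\le2s$, then $V^c\equiv c\vee\sup\varphi$ (Lemma~A.1 and Proposition~A.3).
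\item For bounded continuous $v$, an inequality $\fl v\ge0$ or $\fl v\le0$ that holds in the viscosity sense in an open set also holds there in the sense of distributions (Lemma~A.1).
\end{enumerate}

\subsection{The random horizon}

Let $D$ be a subordinator independent of $X$, with $\E e^{-\lambda D_r}=e^{-r\lambda^\alpha}$. The tail of its L\'evy measure is $\kappa$. Let $\T$ be the set of stopping times of $(X,D)$, and let
\[
\zeta=\zeta_t=\inf\{r\ge0:D_r\ge t\}.
\]
The suprema defining $J_\lambda h$ and $v_\veps$ do not change if $\tau$ is allowed to depend on a process independent of $X$, as one sees by conditioning on that process.

We recall some standard facts \cite{BM,Ber,MS}. For $t>0$ one has $D_{\zeta-}<t<D_\zeta$ a.s. The variable $\zeta_t$ has the law of $t^\alpha\zeta_1$, and $\zeta_1$ has a bounded continuous density on $[0,\infty)$ whose value at $0$ is $1/\Gamma(1-\alpha)$. Moreover
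\begin{equation}\label{eq:zeta}
\E\zeta_1^z=\frac{\Gamma(1+z)}{\Gamma(1+\alpha z)}\quad(\operatorname{Re}z>-1),\qquad\int_0^\infty\lambda e^{-\lambda t}\,\PP(\zeta_t>r)\dd t=e^{-\lambda^\alpha r}.
\end{equation}
Under $\PP_0$, the density of $X_{\zeta_t}$ is $Z(x,t)=t^{-\alpha\gamma}F(xt^{-\alpha/(2s)})$. The bound on the density of $\zeta_1$ and dominated convergence give, for measurable $\Psi\ge0$,
\begin{equation}\label{eq:abel}
\E\Psi(\zeta_t)\le Ct^{-\alpha}\int_0^\infty\Psi,\qquad\text{and}\qquad\frac{\E\Psi(\zeta_t)}{\kappa(t)}\to\int_0^\infty\Psi\quad\text{if }\Psi\in L^1 .
\end{equation}
By scaling, for every $t_0>0$ and every ball $B$,
\begin{equation}\label{eq:small}
\PP(t-D_{\zeta-}\le t_0)\to0,\qquad\sup_x\PP_x(X_\zeta\in B)\to0\qquad\text{as }t\to\infty.
\end{equation}
The compensation formula for the jumps of $D$ gives, for bounded $h$ and $\tau\in\T$,
\begin{equation}\label{eq:comp}
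\E_x[h(X_\zeta);\zeta\le\tau]=\E_x\int_0^{\tau\wedge\zeta}h(X_r)\,\kappa(t-D_r)\dd r,\qquad\text{where }\kappa(t-D_r)\ge\kappa(t).
\end{equation}
Finally, $X$ is quasi-left-continuous. Hence, if closed sets $A_\delta$ decrease to $A$ as $\delta\downarrow0$, then a.s.
\begin{equation}\label{eq:qlc}
T_{A_\delta}\uparrow T_A,\qquad\text{and}\qquad X_{T_{A_\delta}}\to X_{T_A}\ \text{ on }\{T_A<\infty\}.
\end{equation}

\begin{proposition}\label{prop:rep}
For all $x\in\R^d$ and $t\ge0$,
\begin{equation}\label{eq:rep}
u(x,t)=\sup_{\tau\in\T}\E_x\big[\varphi(X_\tau)\one_{\tau<\zeta}+u_0(X_\zeta)\one_{\zeta\le\tau}\big].
\end{equation}
\end{proposition}

\begin{proof}
Call $U$ the right-hand side. It is bounded, $U\ge\varphi$, and $U(\cdot,0)=u_0$. By translation invariance it is uniformly continuous in $x$, uniformly in $t$. If $t'\to t>0$, then $|U(x,t)-U(x,t')|\le C\PP(\zeta_t\ne\zeta_{t'})\to0$. Since $\varphi\le u_0$, we also have $|U(x,t)-u_0(x)|\le\E_x\sup_{r\le\zeta}|u_0(X_r)-u_0(x)|$, which tends to $0$ uniformly as $t\to0$. So $U$ is continuous.

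The process $Y_r=(X_{r\wedge\zeta},(t-D_r)_+)$ is strong Markov and quasi-left-continuous, and $U$ is its value function for the gain equal to $\varphi$ on $\{t>0\}$ and to $u_0$ on $\{t=0\}$. This gain is bounded and upper semicontinuous. Let $\tau^*\le\zeta$ be the first time at which $U(Y)$ equals the gain. By \cite[Theorem~2.4 and Corollary~2.9]{PS}, $U(Y_r)$ is a supermartingale and $U(Y_{r\wedge\tau^*})$ is a martingale.

On $\{t>0\}$ the generator of $Y$ is $-\partial_t^\alpha-\fl$. Let a test function $\phi$ touch $U$ globally from below at $(x_0,t_0)$. Start $Y$ there, and let $\sigma$ be the minimum of $r>0$ and the exit time from a small cylinder. Then $\E\phi(Y_\sigma)\le\phi(x_0,t_0)$. Apply Dynkin's formula, divide by $\E\sigma$ and let $r\to0$ to get $(\partial_t^\alpha\phi+\fl\phi)(x_0,t_0)\ge0$. If $\phi$ touches from above and $U(x_0,t_0)>\varphi(x_0)$, then $\tau^*>0$ a.s., and the same argument with $\sigma\wedge\tau^*$ gives the opposite inequality. Thus $U$ solves \eqref{eq:main}, and $U=u$ by (F1).
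\end{proof}

\subsection{Stationary solutions}

\begin{lemma}\label{lem:stat}
Let $v$ be a stationary solution and $c=\inf v$. Then $v(X_r)$ is a supermartingale that tends to $c$ a.s., $v(X_{r\wedge T})$ is a martingale, $v(x)=\E_x\varphi(X_T)$, and $v=V^c$. Conversely, $V^c$ is a stationary solution with infimum $c$ for each $c\ge c_\varphi$.
\end{lemma}

\begin{proof}
By (F4), $\fl v\ge0$ in $\R^d$ and $\fl v=0$ off $K$, in the sense of distributions. Apply Dynkin's formula to mollifications of $v$ and pass to the limit. This shows that $v(X_r)$ is a supermartingale, and a martingale until $X$ comes within distance $\delta$ of $K$. By \eqref{eq:qlc} it is a martingale until $T$.

As $r\to\infty$, $P_rv$ decreases to a constant, because $\|p_r(\cdot+y)-p_r\|_{L^1}\to0$ for each $y$. Since $c\le P_rv\le v$, the constant is $c$. Hence $v(X_r)\to c$ a.s., and
\[
v(x)=\E_x[\varphi(X_T);T<\infty]+c\,\PP_x(T=\infty).
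\]
The process $V^c(X_r)$ is also a supermartingale, and $V^c\ge\varphi\vee c$, so $v\le V^c$. The reverse inequality follows from (F3).

Now let $c\ge c_\varphi$. By (F3), $c\le V^c\le\underline v+c-c_\varphi$, so $\inf V^c=c$. If $V^c>c$ everywhere, then $V^c$ has the same contact set with $\varphi$ as with $\varphi\vee c$, and therefore solves \eqref{eq:stat}. If $V^c(x)=c$ at some point, then $P_rV^c(x)\le c$ forces $V^c\equiv c$, which again solves \eqref{eq:stat}.
\end{proof}

Fix a stationary solution $v$ and write $w=v-u$. With the notation \eqref{eq:fg}, formula \eqref{eq:rep} becomes
\begin{equation}\label{eq:w}
w(x,t)=\inf_{\tau\in\T}\big\{\Delta_t(\tau)+\E_x[f(X_\zeta);\zeta\le\tau]\big\},\qquad
\Delta_t(\tau):=v(x)-\E_xv(X_{\tau\wedge\zeta})+\E_x[g(X_\tau);\tau<\zeta].
\end{equation}
By Lemma~\ref{lem:stat}, $\Delta_t(\tau)\ge\E_x[g(X_\tau);\tau<\zeta]$ and $\Delta_t(T)=0$. Therefore
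\begin{equation}\label{eq:two}
\inf_{\tau\in\T}\big\{\E_x[g(X_\tau);\tau<\zeta]+\E_x[f(X_\zeta);\zeta\le\tau]\big\}\ \le\ w(x,t)\ \le\ \E_x[f(X_\zeta);\zeta\le T].
\end{equation}
The first inequality is an equality if $v$ is constant.

\section{Large-time behaviour: identification of the limit}\label{sec:limit}

The following lemma says that no stopping rule can take advantage of fast oscillations of the initial datum. It relies on \eqref{eq:comp}, and so on the assumption $\alpha<1$.

\begin{lemma}\label{lem:weak}
If $h_n\rightharpoonup0$, then $\sup_{\tau\in\T}\big|\E_0[h_n(X_{\zeta_1});\zeta_1\le\tau]\big|\to0$.
\end{lemma}

\begin{proof}
Let $\theta(r)=\kappa(1-D_r)\one_{r<\zeta_1}$ and $I_n(r)=\int_0^r\theta(r')h_n(X_{r'})\dd r'$. By \eqref{eq:comp}, $\E\int_0^\infty\theta=1$, and the supremum in the statement is at most $\E_0\sup_r|I_n(r)|$.

Condition on $D$. Since $(X_{r'},X_{r''})$ has a density for $0<r'<r''$, we have
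\[
\E_0[I_n(r)^2\,|\,D]=\iint Q(y,y')h_n(y)h_n(y')\dd y\dd y'
\]
for some $Q\in L^1(\R^{2d})$ independent of $n$. This tends to $0$, because $Q$ can be approximated in $L^1$ by sums of tensor products. Moreover $|I_n(r)-I_n(r')|\le C|\int_r^{r'}\theta|$, so the $I_n$ are equicontinuous on $[0,\infty]$. Hence $\E_0[\sup_r|I_n(r)|\,|\,D]\to0$ a.s. This quantity is bounded by $C\int_0^\infty\theta$, and dominated convergence concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
(a) In view of Lemma~\ref{lem:stat}, (F2) and weak-$*$ compactness, only \eqref{eq:bounds} remains to be proved. Let $R_k=t_k^{\alpha/(2s)}$. For fixed $x$ we also have $u_0(x+R_k\,\cdot)\rightharpoonup U_0$. The choice $\tau=\infty$ in \eqref{eq:rep} gives $u(x,t_k)\ge\int F(y)u_0(x+R_ky)\dd y$. Thus $V^c\ge\int FU_0$, which is the lower bound.

For the upper bound, use $\varphi\le\underline v$ and the fact that $\underline v(X_r)-c_\varphi$ is a nonnegative supermartingale:
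\[
u(x,t_k)\le\underline v(x)+\sup_\tau\E_x[(u_0-c_\varphi)(X_\zeta);\zeta\le\tau].
\]
Rescale to $t=1$ and apply Lemma~\ref{lem:weak} to $h_k=u_0(x+R_k\,\cdot)-U_0$. This gives $V^c(x)\le\underline v(x)+\int F(U_0-c_\varphi)_+$. Now take the infimum over $x$.

\smallskip
(b) Both sides of \eqref{eq:bounds} equal $c_\varphi\vee\bar u$.

\smallskip
(c) Subtracting a constant, we assume that $\varphi\to0$ at infinity. Then $U_0\ge0$ for every subsequence as in (a), and $m(t_k)\to\int FU_0$. If $d>2s$, then $c_\varphi\le\inf V^0=0$ by (F3), so \eqref{eq:bounds} reads $c=\lim m(t_k)$. Since $|V^c-V^{c'}|\le|c-c'|$ by (F3), the claim follows.

Let $d\le2s$ and $M=\sup\varphi=c_\varphi$. All limit points of $u(\cdot,t)$ are constants, so it is enough to study $u$ at one point. Fix $\eta>0$, a point $x_0$ with $\varphi(x_0)\ge M-\eta$, and a ball $B\ni x_0$ outside which $|\varphi|\le\eta$. Let $z(x,t)=\E_xu_0(X_{\zeta_t})$. By the strong Markov property,
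\[
u(x_0,t)=z(x_0,t)+\sup_\tau\E_{x_0}[\varphi(X_\tau)-z(X_\tau,t-D_\tau);\ \tau<\zeta].
\]
For large $t'$ we have $z(\cdot,t')\ge-2\eta$ in $\R^d$ and $|z(\cdot,t')-m(t')|\le\eta$ in $B$. By \eqref{eq:small}, the probability that $\tau<\zeta$ and $t-D_\tau\le t_0$ tends to $0$ for each $t_0$, uniformly in $\tau$. Hence
\begin{equation}\label{eq:loc}
u(x_0,t)=m(t)+\sup_\tau\E_{x_0}[\varphi(X_\tau)-m(t-D_\tau);\ \tau<\zeta,\ X_\tau\in B]+O(\eta)+o(1).
\end{equation}
Note also that $m(t)-m(t')\to0$ whenever $t'/t\to1$, by the continuity of dilations in $L^1$.

If $d=2s$, points are polar. By scaling, for each $\veps>0$ the probability that $X$ visits $B$ during $[\veps t^\alpha,t^\alpha/\veps]$ tends to $0$. So on the event in \eqref{eq:loc} we have $D_\tau/t\to0$ in probability, uniformly in $\tau$, and the supremum is at most $(M-m(t))_++o(1)$. Together with the lower bound in \eqref{eq:bounds}, this gives $u(\cdot,t)-m(t)\vee M\to0$, as claimed.

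If $d<2s$, points are not polar, and the laws of $T_{\{x_0\}}$ under $\PP_y$, $y\in B$, are tight by Lemma~\ref{lem:A2}(a). Given $\tau$ with $X_\tau\in B$, let $\tau'\ge\tau$ be the next visit to $x_0$. The increments $D_{\tau'}-D_\tau$ are tight, while $t-D_\tau\to\infty$ in probability on $\{\tau<\zeta\}$. So, outside an event of probability $o(1)$, $\tau<\zeta$ implies $\tau'<\zeta$ and $m(t-D_{\tau'})=m(t-D_\tau)+o(1)$. In \eqref{eq:loc} we may therefore restrict to $X_\tau=x_0$ and replace $\varphi(X_\tau)$ by $M$.

The inverse $l^{-1}$ of the local time $l$ of $X$ at $x_0$ is a stable subordinator of index $1-\gamma$ \cite{Ber}. Thus $\widetilde D=D\circ l^{-1}$ is a $\beta$-stable subordinator in the time-changed filtration. The point $x_0$ is regular for itself, so $\tau=l^{-1}(l_\tau)$ a.s.\ on $\{X_\tau=x_0\}$. Hence $\sigma=l_\tau$ puts the stopping times with $X_\tau=x_0$ in correspondence with those of the time-changed filtration. The value of a Markovian stopping problem is the same in every filtration in which the process is Markov, so the restricted supremum is the one in \eqref{eq:reflect}. Finally, $\sigma=0$ shows that $c(t)\ge M$, that is, $V^{c(t)}\equiv c(t)$. Let $\eta\to0$.

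\smallskip
(d) We have $\liminf m\ge c_\varphi$, and $c\mapsto V^c$ is continuous and injective on $[c_\varphi,\infty)$. By (c), $u(\cdot,t)$ converges if and only if $m(t)$ does. Let $\bar u_0(\varrho)$ be the mean of $u_0$ over the sphere $\{|x|=\varrho\}$. Then $m(t)=\E_0\bar u_0(R|X_{\zeta_1}|)$ with $R=t^{\alpha/(2s)}$, and the mean of $u_0$ over $B_R$ is $\E\bar u_0(R|\Xi|)$ with $\Xi$ uniform in $B_1$. Both are multiplicative convolutions of the bounded function $\bar u_0$ with probability densities. Their Mellin transforms are $\E|\Xi|^z=d/(d+z)$ and
\begin{equation}\label{eq:mellin}
\E_0|X_{\zeta_1}|^z=\frac{\Gamma(1+\frac z{2s})}{\Gamma(1+\frac{\alpha z}{2s})}\cdot\frac{2^z\,\Gamma(\frac{d+z}2)\,\Gamma(1-\frac z{2s})}{\Gamma(\frac d2)\,\Gamma(1-\frac z2)} .
\end{equation}
Neither vanishes for $z\in i\R$. By Wiener's Tauberian theorem \cite[Section~4.8]{BGT}, one convolution converges as $R\to\infty$ if and only if the other does, and the limits agree.
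\end{proof}

\section{Rates of convergence for general data}\label{sec:law}

We first compare the evolution with the elliptic problems that define $J_\lambda$. Let $U^h$ be the right-hand side of \eqref{eq:rep} with $u_0$ replaced by $h$.

\begin{lemma}\label{lem:res}
Let $h=\varphi$ or $h=0$, and let $V$ be a function of $x$ with $V\ge U^h$. For all $t,\lambda>0$,
\[
V-J_{\kappa(t)}h\ \le\ V-U^h(\cdot,t)\ \le\ (1-e^{-\lambda t})^{-1}\,(V-J_{\lambda^\alpha}h).
\]
\end{lemma}

\begin{proof}
We have $U^\varphi=\sup_\tau\E_x\varphi(X_{\tau\wedge\zeta})$ and $U^0=\sup_\tau\E_x[\varphi_+(X_\tau);\tau<\zeta]$. Both are nondecreasing in $t$.

Let $D'$ be $D$ with the jumps of size at least $t$ removed, and let $\mathbf e$ be the time of the first such jump. Then $\mathbf e$ is exponential with rate $\kappa(t)$, it is independent of $(X,D')$, and $\zeta\le\mathbf e$. The processes $D$ and $D'$ agree before $\mathbf e$. So for each $\tau\in\T$ there is a stopping time $\sigma$ of $(X,D')$ with $\tau\wedge\zeta=\sigma\wedge\mathbf e$. The two expectations above are then at most $\E_x\varphi(X_{\sigma\wedge\mathbf e})$ and $\E_x[\varphi_+(X_\sigma);\sigma<\mathbf e]$ respectively. Integrating out $\mathbf e$ gives $U^h(\cdot,t)\le J_{\kappa(t)}h$.

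Next use in \eqref{eq:rep} a stopping time of $X$ alone, the same for all $t$, and integrate in $t$. By \eqref{eq:zeta} we get $J_{\lambda^\alpha}h\le\int_0^\infty\lambda e^{-\lambda t'}U^h(\cdot,t')\dd t'$. Since $V-U^h$ is nonnegative and nonincreasing in time, the second inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
(a) We prove a lower bound that is valid for $f$ of any sign:
\begin{equation}\label{eq:fatou}
\liminf_{t\to\infty}\frac1{\kappa(t)}\inf_\tau\big\{\E_x[g(X_\tau);\tau<\zeta]+\E_x[f_+(X_\zeta);\zeta\le\tau]\big\}\ \ge\ \E_x\int_0^Tf_+(X_r)\dd r.
\end{equation}
Suppose that $\tau=\tau_t$ makes the expression in braces $O(\kappa(t))$ along a sequence of times. Let $S=T_{\{g\le\delta\}}$ and $N>0$. Then $\PP_x(\tau<\zeta\wedge S)\le O(\kappa(t))/\delta\to0$ and $\PP(\zeta\le N)\to0$. So $\tau\wedge\zeta\ge S\wedge N$ with probability tending to $1$. By \eqref{eq:comp},
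\[
\E_x[f_+(X_\zeta);\zeta\le\tau]\ge\kappa(t)\Big(\E_x\int_0^{S\wedge N}f_+(X_r)\dd r-o(1)\Big).
\]
Letting $N\to\infty$ and $\delta\to0$, and using \eqref{eq:qlc}, we get \eqref{eq:fatou}.

If $f\ge0$, then \eqref{eq:two} and \eqref{eq:fatou} give $\liminf w/\kappa\ge W$. When $W(x)<\infty$, the matching upper bound follows from \eqref{eq:two} and \eqref{eq:abel} with $\Psi(r)=\E_x[f(X_r);r\le T]$.

\smallskip
(b) By \eqref{eq:comp}, for every $\tau$,
\[
\Big|\E_x[f(X_\zeta);\zeta\le\tau]-\kappa(t)\,\E_x\int_0^{\tau\wedge\zeta}f(X_r)\dd r\Big|\le\E_x|f|(X_\zeta)-\kappa(t)\,\E_x\int_0^\zeta|f|(X_r)\dd r .
\]
The right-hand side is $o(\kappa(t))$ by \eqref{eq:abel}. Since $\E_x\int_\zeta^\infty|f|(X_r)\dd r\to0$, we deduce from \eqref{eq:w} that
\[
w(x,t)=\inf_\tau\Big\{\Delta_t(\tau)+\kappa(t)\,\E_x\int_0^\tau f(X_r)\dd r\Big\}+o(\kappa(t)).
\]
Let $\Delta(\tau)=v(x)-\E_x\varphi(X_\tau)$. By Lemma~\ref{lem:stat},
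\[
\Delta(\tau)-\Delta_t(\tau)=\E_x[v(X_\zeta)-\varphi(X_\tau);\zeta\le\tau]\ge0 .
\]
Given $\tau$, let $\tau'$ equal $\tau$ on $\{\tau<\zeta\}$, and be the first entrance in $K$ from time $\zeta$ on otherwise. Then $\Delta(\tau')=\Delta_t(\tau)$, and the integrals of $f$ up to $\tau$ and up to $\tau'$ differ by $o(1)$ in the mean, uniformly in $\tau$. So we may replace $\Delta_t$ by $\Delta$, and we obtain
\[
w(x,t)=v(x)-v_{\kappa(t)}(x)+o(\kappa(t)).
\]
The function $\veps\mapsto v_\veps(x)$ is convex and Lipschitz, and $v_0=v$. It therefore has a finite right derivative at $0$, which proves (b). For later use we note that \eqref{eq:two}, \eqref{eq:fatou} and \eqref{eq:abel} give
\begin{equation}\label{eq:Wlow}
W(x)\ge\E_x\int_0^Tf_+(X_r)\dd r-Gf_-(x).
\end{equation}

(c) Apply Lemma~\ref{lem:res} with $h=\varphi$, $V=\underline v$ and $\lambda^\alpha=\kappa(t)$. The product $\lambda t=\Gamma(1-\alpha)^{-1/\alpha}$ depends only on $\alpha$.
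\end{proof}

\section{Sharp rates and profiles for localized data}\label{sec:rates}

In this section we prove Theorem~\ref{thm:rates}. Subtracting a constant, we take $c_*=0$, so that $M>0$ and $v=V^0$.

\subsection{The transient case}

Let $d>2s$. By (F3), $v\to0$ at infinity. The Riesz decomposition \cite{Lan} then gives $v=G\mu$, where $\mu=\fl v\ge0$ is supported in $K$. Since $M>0$, $\mu$ is not zero, so $\liminf_{|x|\to\infty}|x|^{d-2s}v(x)>0$. Hence $\varphi\le u_0=o(v)$ at infinity. It follows that $K$ is compact, that $0<|\mu|<\infty$, and that $f\sim v\asymp|x|^{2s-d}$ at infinity.

\begin{proof}[Proof of Theorem~\ref{thm:rates}(a)]
Since $d-2s>2s$, the potential $G|f|$ is bounded, and Theorem~\ref{thm:law}(b) applies. By \eqref{eq:two} and \eqref{eq:abel}, $|w(x,t)|\le\E_x|f|(X_\zeta)\le Ct^{-\alpha}$ uniformly in $x$. For large $|x|$, the ball of centre $x$ and radius $|x|/2$ does not meet $K$, and the mean exit time from it is a multiple of $|x|^{2s}$. As $f_-$ has compact support, \eqref{eq:Wlow} gives $W(x)\ge C^{-1}|x|^{4s-d}-C|x|^{2s-d}>0$. This also yields the lower bound for the norm.
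\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}(b)]
Fix $\eta\in(0,1)$ and a ball $B\supset K$, centred at the origin, outside which $|u_0|\le\eta v$. Outside $B$ we have $(1-\eta)v\le f\le(1+\eta)v$ and $g\ge f$. By \eqref{eq:abel}, $\PP_x(X_\zeta\in2B)\le Ct^{-\alpha}$ for all $x$. Hence \eqref{eq:two} gives
\begin{equation}\label{eq:up}
w(x,t)\le(1+\eta)\,\E_x[v(X_\zeta);\zeta\le T]+Ct^{-\alpha}.
\end{equation}

For the lower bound, let $\delta>0$, $K_\delta=B\cap\{g\le\delta\}$ and $S=T_{K_\delta}$. The function $\psi(y,t)=\E_yv(X_{\zeta_t})$ satisfies $\psi\le v$, and by \eqref{eq:small} there is $t_0$ such that $\psi\le\delta$ for $t\ge t_0$. For any $\tau\in\T$, the strong Markov property gives
\[
\E_x[v(X_\zeta);\zeta\le S]\le\E_x[v(X_\zeta);\zeta\le\tau]+\E_x[\psi(X_\tau,t-D_\tau);\tau<\zeta\wedge S].
\]
On $\{\tau<\zeta\wedge S\}$ we have $X_\tau\notin K_\delta$. Therefore $(1-\eta)\psi(X_\tau,t-D_\tau)\le g(X_\tau)$, except possibly on the event
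\[
\mathcal N=\{\tau<\zeta,\ X_\tau\in B,\ t-D_\tau\le t_0\}.
\]
The probability $\PP_y(X_{\zeta_{t'}}\in2B)$ is bounded below for $y\in B$ and $t'\le t_0$. So $\PP_x(\mathcal N)\le C\PP_x(X_\zeta\in2B)\le Ct^{-\alpha}$, uniformly in $\tau$. We conclude that
\[
(1-\eta)\,\E_x[v(X_\zeta);\zeta\le S]\le\E_x[f(X_\zeta);\zeta\le\tau]+\E_x[g(X_\tau);\tau<\zeta]+Ct^{-\alpha},
\]
and, by \eqref{eq:two},
\begin{equation}\label{eq:low}
w(x,t)\ge(1-\eta)\,\E_x[v(X_\zeta);\zeta\le S]-Ct^{-\alpha}.
\end{equation}

Now $t^{-\alpha}=o(\ell(t))$. By \eqref{eq:up}, \eqref{eq:low} and Lemma~\ref{lem:A1}, all limit points of $w(x,t)/\ell(t)$ lie between $(1-\eta)\PP_x(T_{K_\delta}=\infty)$ and $(1+\eta)\PP_x(T=\infty)$. Since $X$ leaves $B$ for good after a finite time, \eqref{eq:qlc} shows that $\PP_x(T_{K_\delta}=\infty)\to\PP_x(T=\infty)$ as $\delta\to0$. Letting $\eta\to0$ gives the pointwise limit.

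The constants in \eqref{eq:up} and \eqref{eq:low} do not depend on $x$. So the second assertion of Lemma~\ref{lem:A1} gives $\limsup\|w(\cdot,t)\|_{L^\infty}/\ell(t)\le1$. The opposite bound holds because $\PP_x(T=\infty)\to1$ as $|x|\to\infty$.
\end{proof}

\subsection{The recurrent case}

Let $d\le2s$. Then $v\equiv M$, $\mu=0$, $g=M-\varphi$, and $K=\{\varphi=M\}$ is compact and nonempty. If $d<2s$, points are not polar, so neither is $K$.

The previous argument breaks down here, because $\PP_x(X_\zeta\in B)$ is no longer $O(t^{-\alpha})$. For $d=s=1$ it is as large as the error itself. We compare the exceptional events instead with the probability of reaching the horizon without having stopped.

\begin{lemma}\label{lem:rare}
Let $B$ be a ball and $t_0,\eta>0$. There are $C$ and $t_1$ such that, for all $t\ge t_1$, $x\in\R^d$ and $\tau\in\T$,
\begin{align}
\PP_x(\tau<\zeta,\ t-D_\tau\le t_0)&\le\eta\,\PP_x(\zeta\le\tau),\label{eq:rare1}\\
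\PP_x(X_\zeta\in B,\ \zeta\le\tau)&\le\eta\,\PP_x(\zeta\le\tau)+Ct^{-\alpha}.\label{eq:rare2}
\end{align}
\end{lemma}

\begin{proof}
Let $\sigma=\zeta_{t/2}\le\zeta$ and $n=t^{-\alpha}\E_x[\tau\wedge\sigma]$. By \eqref{eq:comp}, $n\le\Gamma(1-\alpha)\PP_x(\zeta\le\tau)$. Using the compensation formula again,
\[
\frac t2\,\PP_x(\sigma\le\tau)\le\E_x\sum_{r\le\tau\wedge\sigma}(D_r-D_{r-})\wedge t=C_\alpha\,t\,n .
\]
Let $0<b\le t/4$. If $0<t-D_\sigma\le b$, the jump at $\sigma$ has size at least $t/4$ and falls in an interval of length $b$ determined by $D_{\sigma-}$. Such jumps occur at rate at most $C_\alpha bt^{-1-\alpha}$, so $\PP_x(\sigma\le\tau,\ 0<t-D_\sigma\le b)\le C_\alpha nb/t$. Consequently, if $\chi:(0,\infty)\to[0,1]$ tends to $0$ at infinity, the choice $b=\sqrt t$ gives
\begin{equation}\label{eq:chi}
\E_x[\chi(t-D_\sigma);\ \sigma\le\tau,\ \sigma<\zeta]\le C_\alpha n\Big(t^{-1/2}+\sup_{t'\ge\sqrt t}\chi(t')\Big)=o(1)\,\PP_x(\zeta\le\tau),
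\end{equation}
uniformly in $x$ and $\tau$.

If $t>2t_0$, the event in \eqref{eq:rare1} implies $\sigma\le\tau<\zeta$. So \eqref{eq:rare1} follows from the Markov property at $\sigma$ and \eqref{eq:chi}, with $\chi(t')=\PP(t'-D_{\zeta_{t'}-}\le t_0)$; see \eqref{eq:small}. In the same way, $\chi(t')=\sup_y\PP_y(X_{\zeta_{t'}}\in B)$ takes care of the part of the event in \eqref{eq:rare2} on which $\sigma<\zeta$.

It remains to treat the part on which $\sigma=\zeta$. By compensation, its probability is at most $\kappa(t/2)\,\E_x\int_0^{\tau\wedge\sigma}\one_B(X_r)\dd r$. Given $\veps>0$, choose $N$ with $\sup_y\E_y\int_0^N\one_B(X_r)\dd r\le\veps N$. Cutting time into intervals of length $N$, we get
\[
\E_x\int_0^{\tau\wedge\sigma}\one_B(X_r)\dd r\le\veps N\sum_{j\ge0}\PP_x(\tau\wedge\sigma>jN)\le\veps\big(N+\E_x[\tau\wedge\sigma]\big).
\]
The probability in question is thus at most $C_\alpha\veps(Nt^{-\alpha}+n)$, and we take $\veps$ small.
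\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}(c)]
Fix $\eta\in(0,1/2)$ and a ball $B$ outside which $|u_0|\le\eta M$, and hence $g\ge(1-\eta)M$. Let
\[
\widetilde w(x,t)=M-U^0(x,t)=\inf_\tau\big\{\E_x[g(X_\tau);\tau<\zeta]+M\,\PP_x(\zeta\le\tau)\big\}.
\]
By \eqref{eq:rare2}, $|\E_x[u_0(X_\zeta);\zeta\le\tau]|\le2\eta M\,\PP_x(\zeta\le\tau)+Ct^{-\alpha}$ for large $t$ and all $\tau$. Therefore
\begin{equation}\label{eq:reduce}
|w-\widetilde w|\le2\eta\,\widetilde w+C_\eta t^{-\alpha}\quad\text{for large }t.
\end{equation}
Since $t^{-\alpha}=o(\ell(t))$ and $\eta$ is arbitrary, it suffices to study $\widetilde w$.

The choice $\tau=T$ gives $\widetilde w\le M\,\PP_x(\zeta\le T)$. For the lower bound, let $0<\delta<M/2$. The set $K_\delta=\{g\le\delta\}$ is compact and has interior points, so it is not polar. Put $S=T_{K_\delta}$ and $\psi(y,t)=\PP_y(\zeta_t\le S)$. By Lemma~\ref{lem:A2}(a) there is $t_0$ such that $M\psi\le\delta$ in $B$ for $t\ge t_0$. Hence $(1-\eta)M\psi(y,t')\le g(y)$ for all $y\notin K_\delta$ and $t'\ge t_0$. For any $\tau$,
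\[
\psi(x,t)\le\PP_x(\zeta\le\tau)+\E_x[\psi(X_\tau,t-D_\tau);\tau<\zeta\wedge S].
\]
Using \eqref{eq:rare1} for the part on which $t-D_\tau\le t_0$, we obtain, for large $t$,
\[
(1-\eta)M\psi(x,t)\le(1-\eta)(1+\eta)M\,\PP_x(\zeta\le\tau)+\E_x[g(X_\tau);\tau<\zeta].
\]
So $\widetilde w\ge(1-\eta)M\psi$. By Lemma~\ref{lem:A2}(a), all limit points of $\widetilde w(x,t)/\ell(t)$ lie between $(1-\eta)MH_{K_\delta}(x)$ and $MH_K(x)$. Let $\delta\to0$, using Lemma~\ref{lem:A2}(b), and then let $\eta\to0$.
\end{proof}

\subsection{Polar contact sets in the critical dimension}

\begin{proof}[Proof of Theorem~\ref{thm:rates}(d)]
We keep $\eta$, $B$ and $\widetilde w$ as above. Write $\pi_\lambda(\tau)=1-\E_xe^{-\lambda\tau}$ and
\[
j_\lambda=M-J_\lambda0(x)=\inf_\tau\big\{\E_x[e^{-\lambda\tau}g(X_\tau)]+M\pi_\lambda(\tau)\big\}.
\]
The function $\lambda\mapsto j_\lambda$ is nondecreasing, and Lemma~\ref{lem:res} gives, for every $N>0$,
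\begin{equation}\label{eq:sandwich}
j_{\kappa(t)}\le\widetilde w(x,t)\le(1-e^{-N})^{-1}j_{N^\alpha t^{-\alpha}} .
\end{equation}
By part (c), $\widetilde w(x,t)\log t\to\infty$. Hence $j_\lambda/\omega(\lambda)\to\infty$ as $\lambda\to0$.

We claim that $j_{\Lambda\lambda}\sim j_\lambda$ for each $\Lambda>1$. Resetting $\tau$ to $\infty$ on $\{X_\tau\notin B\}$ multiplies its cost by at most $(1-\eta)^{-1}$. So consider $\tau$ with $X_\tau\in B$ on $\{\tau<\infty\}$. Subtracting the identities \eqref{eq:dynkin} for $\Lambda\lambda$ and for $\lambda$, we get
\[
k_{\Lambda\lambda}\,\pi_{\Lambda\lambda}(\tau)\le k_\lambda\,\pi_\lambda(\tau)+\sup_B|a|\ \pi_{\Lambda\lambda}(\tau)+o(1),
\]
uniformly in such $\tau$. Since $k_{\Lambda\lambda}\sim k_\lambda\sim1/\omega(\lambda)$, this gives $\pi_{\Lambda\lambda}(\tau)\le(1+o(1))\pi_\lambda(\tau)+o(\omega(\lambda))$. Hence $\limsup j_{\Lambda\lambda}/j_\lambda\le(1-\eta)^{-1}$, and the claim follows. Now \eqref{eq:sandwich} with $N$ large, together with \eqref{eq:reduce}, gives $w(x,t)\sim j_{t^{-\alpha}}$.

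Assume finally that $K=\{0\}$ and $g(y)\asymp|y|^p$ near $0$, and therefore in all of $B$. Define $\varrho$ by $\varrho^p=N\omega(\lambda)$, with $N$ a large constant. Let $S=T_{B_\varrho}$ and $\psi(y)=1-\E_ye^{-\lambda S}$. By Lemma~\ref{lem:A2}(c), uniformly for $y$ in bounded sets,
\[
\psi(y)=(1+o(1))\,\omega(\lambda)\big(d\log(2+|y|/\varrho)+O(1)\big),
\]
where the $O(1)$ does not depend on $N$. In particular $\psi(x)\sim\frac dp\,\omega(\lambda)\log(1/\omega(\lambda))$.

The choice $\tau=S$ gives $j_\lambda\le C\varrho^p+M\psi(x)=(1+o(1))M\psi(x)$. On the other hand, if $N$ is large and $\lambda$ is small, then for $y\in B\setminus B_\varrho$
\[
M\psi(y)\le C\omega(\lambda)(|y|/\varrho)^p=C|y|^p/N\le g(y).
\]
So $(1-\eta)M\psi\le g$ everywhere outside $B_\varrho$. For any $\tau$ we have $\psi(x)\le\pi_\lambda(\tau)+\E_x[e^{-\lambda\tau}\psi(X_\tau);\tau<S]$, and hence $j_\lambda\ge(1-\eta)M\psi(x)$. Thus $j_\lambda\sim M\frac dp\,\omega(\lambda)\log(1/\omega(\lambda))$, and it remains to put $\lambda=t^{-\alpha}$.
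\end{proof}

\section{Complements and open problems}\label{sec:open}

\subsection{Two examples}

The explicit example of \cite[Section~6.1]{DQR} has $d=1$, $s<1/2$, $K=[-1,1]$ and $|\mu|=1$. For the solution that starts from the obstacle, Theorem~\ref{thm:rates} gives the order $t^{-\alpha}$ if $s<1/4$, which agrees with the simulations reported there. The order is $t^{-\alpha}\log t$ if $s=1/4$, and $t^{-\alpha(1-2s)/(2s)}$ if $1/4<s<1/2$.

When $d<2s$, formula \eqref{eq:reflect} cannot be replaced by $c(t)=m(t)$. To see this, let $\varphi$ be compactly supported with maximum $M>0$, and let $u_0=b(2+\cos\log|x|)$ for large $|x|$, with $b>0$. Since \eqref{eq:mellin} does not vanish at $z=i$, the function $m(t)$ is, up to $o(1)$, a nonconstant periodic function of $\log t$. Choose $b$ so that $\limsup m=M$. Then $V^{m(t)}\to M$. However, along a sequence with $m(t_k)\to M$, the choice $\sigma=t_k^\beta$ in \eqref{eq:reflect} gives $\liminf c(t_k)>M$. So $u$ keeps overshooting the level $M$ and does not converge.

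\subsection{Open problems}

\begin{enumerate}[\rm(a)]
\item \emph{Two oscillating data.} If $u_0$ has no mean value and $\varphi$ has no limit at infinity, we only have the bounds \eqref{eq:bounds}. They determine $c$ when $U_0-c_\varphi$ has one sign, but not in general.
\item \emph{Limits that do not see the obstacle.} If $c_*\ge\sup\varphi$, the limit is the constant $c_*$. For $d>2s$ and $u_0-c_*\in L^1$, Theorem~\ref{thm:law}(b) gives the expansion at order $t^{-\alpha}$. We have not determined the leading term for $d\le2s$ in this case.
\item \emph{The numerical scheme.} Our rates are for the continuous problem. We have not proved their counterparts for the scheme of \cite{DQR}.
\end{enumerate}

\appendix
\section{Appendix. Hitting estimates for the stable process}

The two lemmas below adapt Port's asymptotics \cite{Port1,Port2} to the horizon $\zeta_t$. We give proofs in the form used above. The function $\ell$ is the one in Theorem~\ref{thm:rates}.

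\begin{lemma}\label{lem:A1}
Let $2s<d\le4s$, and let $v=G\mu$ be bounded, with $\mu\ge0$ nonzero and compactly supported. For every compact set $A$ and every $x$,
\[
\E_x[v(X_\zeta);\zeta\le T_A]=\big(\PP_x(T_A=\infty)+o(1)\big)\ell(t).
\]
Moreover $\sup_x\E_xv(X_\zeta)\le(1+o(1))\ell(t)$.
\end{lemma}

\begin{proof}
Let $q(r)=|\mu|\int_r^\infty p_{r'}(0)\dd r'=|\mu|p_1(0)r^{1-\gamma}/(\gamma-1)$. Since $P_rv=\int_r^\infty p_{r'}*\mu\dd r'$, we have $P_rv\le q(r)$, and $P_rv/q(r)\to1$ locally uniformly. Write
\[
\E_x[v(X_r);T_A\le r]=\E_x[P_{r-T_A}v(X_{T_A});T_A\le r]
\]
and fix $N$. The event $\{T_A\le N\}$ contributes $(\PP_x(T_A\le N)+o(1))q(r)$. The event $\{N<T_A\le r/2\}$ contributes at most $2^{\gamma-1}q(r)\,\PP_x(N<T_A<\infty)$. If $B$ is a ball with $A$ in its interior, then $\PP_x(j<T_A\le j+1)\le C\PP_x(X_{j+1}\in B)\le Cj^{-\gamma}$. So the event $\{r/2<T_A\le r\}$ contributes at most $Cr^{-\gamma}\sum_{0\le i\le r}(1\wedge q(i))=o(q(r))$. Letting $N\to\infty$, we find
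\[
\E_x[v(X_r);T_A>r]=\big(\PP_x(T_A=\infty)+o(1)\big)q(r).
\]

Now let $\Psi$ be bounded, with $\Psi(r)=(b+o(1))q(r)$ as $r\to\infty$. We claim that $\E\Psi(\zeta_t)=(b+o(1))\ell(t)$. Bounded ranges of $r$ contribute $O(t^{-\alpha})=o(\ell(t))$. If $\gamma<2$, then $\E q(\zeta_t)=\ell(t)$ by \eqref{eq:zeta}. If $\gamma=2$, then $\E[\zeta_t^{-1};\zeta_t\ge1]\sim\kappa(t)\log t^\alpha$, by the continuity of the density of $\zeta_1$ at $0$. This proves the claim. Apply it to $\Psi(r)=\E_x[v(X_r);T_A>r]$ and to $\Psi=\|v\|_{L^\infty}\wedge q$.
\end{proof}

Now let $d\le2s$. Take a radial function $0\le\rho\in C_c^\infty(\R^d)$, and put
\[
k_\lambda=\int_0^\infty e^{-\lambda r}P_r\rho(0)\dd r,\qquad
a_\lambda(x)=\int_0^\infty e^{-\lambda r}\big(P_r\rho(0)-P_r\rho(x)\big)\dd r=\frac1{(2\pi)^d}\int\frac{(1-\cos x\cdot\xi)\,\hat\rho(\xi)}{\lambda+|\xi|^{2s}}\dd\xi .
\]
Since $P_r\rho(0)\sim p_1(0)r^{-\gamma}\int\rho$, we can normalize $\rho$ so that $k_\lambda\sim1/\omega(\lambda)$ as $\lambda\to0$. By dominated convergence, $a_\lambda$ converges locally uniformly to the continuous function $a$ given by the last integral with $\lambda=0$. This function tends to $\infty$ at infinity. The strong Markov property, applied to the resolvent $k_\lambda-a_\lambda$ of $\rho$, gives for every stopping time $\tau$
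\begin{equation}\label{eq:dynkin}
k_\lambda\big(1-\E_xe^{-\lambda\tau}\big)=a_\lambda(x)-\E_x[e^{-\lambda\tau}a_\lambda(X_\tau)]+\E_x\int_0^\tau e^{-\lambda r}\rho(X_r)\dd r .
\end{equation}

\begin{lemma}\label{lem:A2}
Let $d\le2s$ and let $A$ be compact. The limit \eqref{eq:H} exists. It vanishes on $A$, and it is infinite off $A$ if $A$ is polar.
\begin{enumerate}[\rm(a)]
\item If $A$ is not polar, then $H_A-a$ is bounded and $\PP_x(\zeta_t\le T_A)=(H_A(x)+o(1))\ell(t)$. Moreover $\E_xe^{-\lambda T_A}\to1$ as $\lambda\to0$, and $\PP_x(\zeta_t\le T_A)\to0$ as $t\to\infty$, locally uniformly in $x$.
\item If nonpolar compact sets $A_\delta$ decrease to $A$, then $H_{A_\delta}\to H_A$ pointwise.
\item If $d=2s$, $0<\varrho\le1$, $0<\lambda\le1/2$ and $\lambda|y|^d\le1$, then
\[
k_{\lambda\varrho^d}\big(1-\E_ye^{-\lambda T_{B_\varrho}}\big)=d\log(2+|y|/\varrho)+O(1),
\]
with $O(1)$ independent of $\varrho$, $\lambda$ and $y$.
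\end{enumerate}
\end{lemma}

\begin{proof}
Letting $\lambda\to0$ in \eqref{eq:dynkin} with $\tau=T_A$, we get
\begin{equation}\label{eq:Hformula}
H_A(x)=a(x)-\E_x[a(X_{T_A});T_A<\infty]+\E_x\int_0^{T_A}\rho(X_r)\dd r .
\end{equation}
By recurrence, $\int_0^\infty\rho(X_r)\dd r=\infty$ a.s. This settles the polar case.

(a) Since $p_r$ is positive and continuous, there is $r_0$ such that $\PP_y(T_A\le r_0)$ is bounded below for $y$ in the support of $\rho$. Iterating the strong Markov property, we see that the last term in \eqref{eq:Hformula} is bounded in $x$. Thus $T_A<\infty$ a.s., $H_A-a$ is bounded, and, by \eqref{eq:dynkin}, $1-\E_xe^{-\lambda T_A}=O(\omega(\lambda))$ locally uniformly. The function $\Psi(t)=\PP_x(\zeta_t\le T_A)$ is nonincreasing, and by \eqref{eq:zeta}
\[
\int_0^\infty\lambda e^{-\lambda t}\Psi(t)\dd t=1-\E_xe^{-\lambda^\alpha T_A}=(H_A(x)+o(1))\,\omega(\lambda^\alpha).
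\]
Taking $\lambda=1/t$ shows that $\Psi\to0$ locally uniformly in $x$. Karamata's Tauberian theorem and the monotone density theorem \cite[Section~1.7]{BGT} give the asymptotic formula.

(b) Use \eqref{eq:qlc} and monotone convergence in \eqref{eq:Hformula}. If $T_A<\infty$ a.s., the middle term converges by the continuity of $a$. Otherwise $A$ is polar and $x\notin A$, and the last term tends to $\infty$ while the middle one stays bounded.

(c) By scaling, $\E_ye^{-\lambda T_{B_\varrho}}=\E_ze^{-\lambda'T_{B_1}}$, with $z=y/\varrho$ and $\lambda'=\lambda\varrho^d$. By \eqref{eq:dynkin} and the proof of (a), the left-hand side in (c) is $a_{\lambda'}(z)+O(1)$. We may assume that $|z|$ is large, and we have $\lambda'|z|^d\le1$. Split the time integral defining $a_{\lambda'}(z)$ at $r=|z|^d$. For $r\ge|z|^d$, the bound $|P_r\rho(0)-P_r\rho(z)|\le C|z|r^{-1-1/d}$ gives a contribution $O(1)$. For $r\le|z|^d$, the bound $P_r\rho(z)\le C|z|^{-d}$ also gives $O(1)$. Finally, our normalization gives $P_r\rho(0)=1/r+O(r^{-1-1/d})$ for $r\ge1$, so that
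\[
\int_0^{|z|^d}e^{-\lambda'r}P_r\rho(0)\dd r=d\log|z|+O(1).\qedhere
\]
\end{proof}

\end{document}
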